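\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\reg}{\mathrm{reg}}
\allowdisplaybreaks[4]

\begin{document}

\title[BTR from a deformed spectral curve]{Blobbed topological
recursion from a deformed spectral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quartic Kontsevich model, the Hermitian matrix model with
covariance $\frac{\delta_{kn}\delta_{lm}}{N(E_k+E_l)}$ and potential
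$\frac{\lambda N}{4}\tr(M^4)$. Hock and Wulkenhaar derived from its
Dyson-Schwinger equations a residue formula which recursively computes the
differentials $\omega^{(g)}_n$ of genus $g\leq 1$. We give a short proof of
this formula. Marked points are treated as additional eigenvalues of
infinitesimal multiplicity, so that all these differentials become Taylor
coefficients of two $1$-forms on a deformed rational curve. The two forms are
identified by their behaviour under $z\mapsto -z$. The poles on the opposite
diagonals come from pairs of colliding ramification points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical comments}

Kontsevich's matrix model \cite{Kon92} deforms the Gaussian measure with
covariance
$\langle M_{kl}M_{mn}\rangle=\frac{\delta_{kn}\delta_{lm}}{N(E_k+E_l)}$ by a
cubic potential. With $\frac{\lambda N}{4}\tr(M^4)$ in its place one obtains
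the \emph{quartic Kontsevich model}. Its planar two-point function was
expressed in \cite{GHW19,SW23} through a rational function $x$ and its
reflection $y(z)=-x(-z)$. Branahl, Hock and Wulkenhaar \cite{BHW22} attached
meromorphic differentials $\omega^{(g)}_n$ to the model, computed the first
few, and conjectured that they obey \emph{blobbed topological recursion}
\cite{BS17}. This extension of topological recursion \cite{EO07} allows poles
away from the ramification points of $x$.

Hock and Wulkenhaar proved the conjecture for $g=0$ in \cite{HW25b} and for
$g\leq 1$ in \cite{HW25a}, together with a residue formula for the additional
poles. The proof in \cite{HW25a} follows the strategy used for the two-matrix
model \cite{CEO06}. It determines the auxiliary functions of the loop
equations explicitly, organises the resulting sums over set partitions by a
symbolic loop insertion operator, and extracts global loop equations from an
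expansion at infinity. Recently Hock, Lindner and Wulkenhaar \cite{HLW26}
constructed differentials of every genus from equivariant topological
recursion and $x$-$y$ duality. These reproduce the known recursion for
$g\leq 1$ and conjecturally solve the model. To our knowledge, \cite{HW25a}
contains the only derivation of the genus one recursion from the
Dyson-Schwinger equations.

\subsection{Main result}

We give a new proof of the main theorem of \cite{HW25a}. The equations and
standing assumptions are recalled in sec.~\ref{sec:previous}. For
$I=\{u_1,\dots,u_n\}$ put
\begin{equation}\label{omega}
\omega^{(g)}_{n+1}(z,I)=\lambda^{1-2g-n}\,d_{u_1}\cdots d_{u_n}
W^{(g)}_{n+1}(z;I)\,dx(z)\,,
\end{equation}
and let $d_u^{-1}$ denote the primitive obtained by omitting $d_u$ in
\eqref{omega}.\footnote{This is the normalisation of \cite{BH21}. In
\cite{HW25a} the exponent of $\lambda$ is misprinted with the opposite sign.}

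\begin{theorem}[\cite{HW25a}]\label{thm:main}
Let $x$ be generic and $y(z)=-x(-z)$. Let $W,U,V,H,M,P,Q$ satisfy the partial
fraction decompositions \eqref{PF} and the Dyson-Schwinger equations
\eqref{DSE}, and be regular on the physical sheet. Then
$\omega^{(0)}_2(z,u)=\frac{dz\,du}{(z-u)^2}+\frac{dz\,du}{(z+u)^2}$, and for
$g\leq 1$ and $2g+n\geq 2$ one has
\begin{align}
\omega^{(g)}_{n+1}(z,I)
&=\sum_{i}\Res_{q\to\beta_i}K_i(z;q)\,\mathcal S(q)
\label{main}\\
&+\sum_{j=1}^n d_{u_j}\Big[\Res_{q\to-u_j}K_{u_j}(z;q)
\Big\{d_{u_j}^{-1}\mathcal S(q)+\frac{(dx(q))^2}{6}
\frac{\partial^2}{\partial x(q)^2}
\Big(\frac{\omega^{(g-1)}_{n+1}(q,I)}{dx(q)dx(u_j)}\Big)\Big\}\Big]
\nonumber\\
&+\Res_{q\to 0}K_0(z;q)\Big\{\mathcal S(q)+\frac{(dx(q))^2}{2}
\frac{\partial}{\partial x(q)}
\Big(\frac{d_{q'}^{-1}\omega^{(g-1)}_{n+2}(q,q',I)}{dx(q)}\Big|_{q'=q}\Big)
\Big\}.
\nonumber
\end{align}
Here $\beta_i$ are the ramification points of $x$, with local involutions
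$\sigma_i$, and
\begin{gather*}
\mathcal S(q)=\sum_{\substack{I_1\uplus I_2=I,\ g_1+g_2=g\\
(g_i,I_i)\neq(0,\emptyset)}}
\omega^{(g_1)}_{|I_1|+1}(q,I_1)\,\omega^{(g_2)}_{|I_2|+1}(q,I_2)
+\omega^{(g-1)}_{n+2}(q,q,I)\,,\\
K_i(z;q)=-\frac{\frac{dz}{z-q}-\frac{dz}{z-\sigma_i(q)}}
{2(y(q)-y(\sigma_i(q)))dx(q)}\,,\\
K_u(z;q)=-\frac{\frac{dz}{z-q}-\frac{dz}{z+u}}{2(y(q)+x(u))dx(q)}\,,\qquad
K_0(z;q)=-\frac{\frac{dz}{z-q}-\frac{dz}{z}}{2(y(q)+x(q))dx(q)}\,.
\end{gather*}
Terms of genus $-1$ are zero. Before setting $q'=q$ in $\omega^{(0)}_2(q,q')$
or in its primitive, one subtracts $\frac{dx(q)dx(q')}{(x(q)-x(q'))^2}$ or
$\frac{dx(q)}{x(q)-x(q')}$, respectively.
\end{theorem}

The proof rests on three observations.
\begin{enumerate}
\item A marked point $u_j$ enters the equations exactly like an eigenvalue
$x(u_j)$ of multiplicity $-Nt_j$, where $t_j^2=0$. Adding these eigenvalues
to the spectral curve gives a curve $(x_t,y_t)$ of the same type. This
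replaces all sums over set partitions.
\item The auxiliary function $P$ is symmetric, so on the curve it contributes
a form which is odd under $z\mapsto-z$. The genus one part of $P$ therefore
never has to be computed.
\item The function $x_t$ has two extra ramification points which merge at
$-u_j$. The usual loop equations at these points give the second line of
\eqref{main}. The term with $\frac16$ is the Schwarzian derivative of the
sheet which disappears in the limit.
\end{enumerate}

A few remarks on by-products and on earlier ideas:
\begin{itemize}
\item We obtain closed formulae, \eqref{DsW} and \eqref{Y1}, for all
differentials of genus $g\leq 1$. The first one shows that the
$\omega^{(0)}_n$ are symmetric. This was proved in greater generality in
\cite{HSW25}.

\item Loop insertion as a variation of the spectral curve goes back to
\cite[\S5]{EO07}. For the present model, derivatives with respect to
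eigenvalues are used in \cite{BHW22,BH21}. We differentiate with respect to a
multiplicity instead. Collisions of ramification points are studied in
\cite{BE13,BBCKS23}.

\item Evaluating a loop equation on the spectral curve is the method of
\cite{Eyn03,CEO06}. The product formula \eqref{Hprod} and Lemma~\ref{lem:Q}
are compact forms of results in \cite[\S3]{HW25a}, which extend \cite{SW23}.
The identity \eqref{reflection} has the shape of the lowest genus one case of
$x$-$y$ duality \cite{ABDKS22}. Its genus zero counterpart is the involution
identity of \cite{HW25b}, and \cite{HLW26} proves a reflection formula in all
genera for the differentials constructed there.
\end{itemize}
None of these results is assumed below.

Sec.~\ref{sec:setup} states the equations and constructs the deformed curve.
Secs.~\ref{sec:g0} and \ref{sec:g1} solve them in genus zero and one.
Sec.~\ref{sec:rec} derives local loop equations and proves
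Theorem~\ref{thm:main}.

\section{Setup}\label{sec:setup}

\subsection{Summary of previous results}\label{sec:previous}

Let $e_1,\dots,e_d$ be the distinct values among the $E_k$, with
multiplicities $r_1,\dots,r_d$. The spectral curve is
\[
x(z)=z-\frac{\lambda}{N}\sum_{k=1}^d\frac{\varrho_k}{z+\varepsilon_k}\,,\quad
y(z)=-x(-z)\,,\qquad
x(\varepsilon_k)=e_k\,,\quad \varrho_kx'(\varepsilon_k)=r_k\,.
\]
We write $\iota(z)=-z$ and $x^{-1}(x(z))=\{z,\hat z^1,\dots,\hat z^d\}$.
A point is a \emph{double point} if $(x,y)$ takes the same value at another
point. The zeros of $x+y$ are $0$ and $\pm\alpha_1,\dots,\pm\alpha_d$, and
the $\pm\alpha_k$ are double points. By \emph{generic} we mean that the zeros
of $x+y$ and the zeros $\beta_i$ of $dx$ are simple, that
$\beta_i+\beta_{i'}\neq0$ for all $i,i'$, and that the map
$(\varepsilon,\varrho)\mapsto(e,r)$ has invertible Jacobian.

The unknowns are seven families of rational functions
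$F^{(g)}_{|I|+1}(\dots;I)$, symmetric in the points of $I$, with
$F\in\{W,U,V,H,M,P,Q\}$ and $\lambda W^{(0)}_1=y$. Fix points
$u_1,\dots,u_n$ and put $R=\mathbb C[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$.
With $t^I=\prod_{u_j\in I}t_j$ and $\hbar^2=0$ we form the series
\[
F^{(g)}=\sum_{I\subset\{u_1,\dots,u_n\}}t^IF^{(g)}_{|I|+1}(\dots;I)\,,\qquad
F=F^{(0)}+\hbar F^{(1)}\,,\qquad Y=\lambda W\,.
\]
Products of series encode the sums over $I_1\uplus I_2=I$ and $g_1+g_2=g$.
A series is \emph{regular} at a point if all its coefficients are holomorphic
there. Let $D_sF$ be the series in which each argument $I$ is replaced by
$I\cup\{s\}$, and let $\nabla_zF=\partial_{x(s)}D_sF|_{s=z}$. We list the
marked points with the eigenvalues by setting $m=d+n$ and
\[
w_k=\tfrac{\lambda}{N}r_k\quad(k\leq d)\,,\qquad
w_{d+j}=-\lambda t_j\,,\quad \varepsilon_{d+j}=u_j\,,\quad e_{d+j}=x(u_j)\,.
\]
From now on sums over $k,l$ run from $1$ to $m$, and
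$\Pi(X)=\prod_{k=1}^m(X-e_k)$.

In this notation the partial fraction decompositions of
\cite[\S2.2]{HW25a} are
\begin{subequations}\label{PF}
\begin{align}
H(X;z)&=1-\sum_k\frac{w_kU(z,\varepsilon_k)}{X-e_k}
-\lambda\hbar\frac{V(z,z)}{X-x(z)}\,,\\
M(X;z)&=-\sum_k\frac{w_kV(z,\varepsilon_k)}{X-e_k}
-\lambda\frac{U(z,z)}{X-x(z)}\,,\\
P(X,X')&=X+X'-\sum_k\frac{w_k}{X-e_k}
-\sum_k\frac{w_kH(X;\varepsilon_k)}{X'-e_k}\,,\\
Q(X,X')&=-\sum_k\frac{w_kM(X;\varepsilon_k)}{X'-e_k}\,,
\end{align}
\end{subequations}
and the Dyson-Schwinger equations are
\begin{subequations}\label{DSE}
\begin{align}
H(x(v);z)&=\big(x(z)+Y(v)+\lambda\hbar\nabla_v\big)U(v,z)
+\lambda\hbar\frac{V(v,z)}{x(z)-x(v)}\,,\label{UH}\\
M(x(v);z)&=\big(x(v)+Y(v)+\lambda\hbar\nabla_v\big)V(v,z)
+\lambda\frac{U(v,z)}{x(z)-x(v)}\,,\label{VM}\\
P(X,x(z))&=\big(X+Y(z)+\lambda\hbar\nabla_z\big)H(X;z)
+\lambda\hbar\frac{M(X;z)}{X-x(z)}\,,\label{HP}\\
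Q(X,x(z))&=\big(x(z)+Y(z)+\lambda\hbar\nabla_z\big)M(X;z)
+\lambda\frac{H(X;z)}{X-x(z)}\,.\label{MQ}
\end{align}
\end{subequations}
They are required for every $n$.

\begin{definition}\label{def:phys}
A solution is \emph{regular on the physical sheet} if there is an open set
$\cV\subset\mathbb C$ containing $\varepsilon_1,\dots,\varepsilon_d$ such that
\begin{itemize}
\item $\cV\cap(-\cV)=\emptyset$, and $x$ is injective on $\cV$;
\item $\cV\cup(-\cV)$ contains the double points and the fibres
$x^{-1}(e_k)$, $k\leq d$;
\item $U^{(g)}_{n+1}$ and $V^{(g)}_{n+1}$ are holomorphic when all arguments
lie in $\cV$.
\end{itemize}
\end{definition}

\begin{remark}
This spells out the standing assumption of the model. Its correlation
functions are by definition holomorphic on a neighbourhood of
$\{e_1,\dots,e_d\}$, see \cite[Def.~3.1]{BHW22}. For small $\lambda$ one has
$x(z)=z+\mathcal O(\lambda)$ away from the $-e_k$, so a fixed small
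neighbourhood also has the first two properties. In \cite{HW25a} the
assumption is invoked at the points $\alpha_k$ in \S3.3, and tacitly when the
poles are listed in \S5. Some condition of this kind is needed, because
adding to $P$ a symmetric term $\sum C_{kl}/((X-e_k)(X'-e_l))$ at a given
order changes $W$, through \eqref{HP}, by a function with poles at the double
points.
\end{remark}

\subsection{First consequences}

By rationality it suffices to prove Theorem~\ref{thm:main} for generic
$u_j\in\cV$ close to $\varepsilon_1$. Then
$x^{-1}(e_k)\subset\cV\cup(-\cV)$ for all $k\leq m$.

\begin{lemma}\label{lem:sym}
The series $Y+\sum_k\frac{w_k}{x-e_k}$ is regular on $\cV$. There are
symmetric matrices $C,C'$ over $R[\hbar]$ such that
\begin{align*}
P(X,X')&=X+X'-\sum_k\Big(\frac{w_k}{X-e_k}+\frac{w_k}{X'-e_k}\Big)
+\sum_{k,l}\frac{C_{kl}}{(X-e_k)(X'-e_l)}\,,\\
Q(X,X')&=\sum_{k,l}\frac{C'_{kl}}{(X-e_k)(X'-e_l)}\,.
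\end{align*}
\end{lemma}
\begin{proof}
The constant term of \eqref{HP} at $X=\infty$ is
\[
Y(z)+\sum_k\frac{w_k}{x(z)-e_k}
=x(z)+\sum_kw_kU(z,\varepsilon_k)+\lambda\hbar V(z,z)\,,
\]
which proves the first claim. Hence the residues of \eqref{UH} and \eqref{VM}
at $v=\varepsilon_k$ give $w_kU(z,\varepsilon_k)=w_kU(\varepsilon_k,z)$ and
$w_kV(z,\varepsilon_k)=w_kV(\varepsilon_k,z)$. Now insert the first two lines
of \eqref{PF} into the last two.
\end{proof}

At $\hbar=t=0$, equation \eqref{HP} shows that $P^{(0)}_1(X,x(z))$ vanishes at
$X=-y(z)$ and at all $X=-y(\hat z^k)$. These values are distinct for large
$z$. Since $P^{(0)}_1\prod_{k\leq d}(X-e_k)$ is monic of degree $d+1$ in $X$,
they are all of its roots, and
\begin{equation}\label{h}
h(z):=\partial_XP^{(0)}_1(-y(z),x(z))
=\prod_{k=1}^d\frac{y(z)-y(\hat z^k)}{y(z)+e_k}\,.
\end{equation}
Put $\cB=(-\cV)\cup\{\beta_1,\dots,\beta_{2d}\}$. No $\beta_i$ lies in $\cV$,
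so
\begin{equation}\label{B}
\cB\cap(-\cB)=\emptyset\,.
\end{equation}
We call the points of $\hat{\mathbb C}\setminus(\cV\cup\cB)$ \emph{ordinary}.
They include $0$ and $\infty$. An ordinary point $p$ is neither a
ramification point nor a double point, and $x(\pm p)\neq e_k$ for $k\leq m$.
By \eqref{h}, $h(p)$ is finite and non-zero, with $h(\infty)=1$.

\subsection{The deformed spectral curve}

For small $t\in\mathbb C^n$ define
\begin{equation}\label{xt}
x_t(\zeta)=\zeta-\sum_{k}\frac{c_k}{\zeta+a_k}\,,\quad
y_t(\zeta)=-x_t(-\zeta)\,,\qquad
x_t(a_k)=e_k\,,\quad c_kx_t'(a_k)=w_k\,.
\end{equation}
At $t=0$ these conditions are solved by $x_t=x$, with $a_k=\varepsilon_k$ and
$c_{d+j}=0$. The linearised conditions can be solved successively for the
$c_{d+j}$, for $(a_k,c_k)_{k\leq d}$ (by genericity), and for the $a_{d+j}$.
So $a_k$ and $c_k$ are holomorphic in $t$, and \eqref{xt} implies that
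\begin{equation}\label{ytpole}
y_t(\zeta)+\frac{w_k}{x_t(\zeta)-e_k}\quad
\text{is holomorphic in $(\zeta,t)$ near $(\varepsilon_k,0)$}.
\end{equation}

We use $t$ both as a complex parameter and as a nilpotent one. A quantity
which is holomorphic in $t$ near $0$ is identified with its Taylor expansion
over $R$. Suppose such a function is given near a circle, and that it extends
holomorphically to the enclosed disc whenever $t_1\cdots t_n\neq0$. Then its
Taylor coefficients are regular in the disc, by Cauchy's formula.

Define $\zeta=\zeta(z)$ by $x_t(\zeta)=x(z)$ and $\zeta|_{t=0}=z$. The Taylor
coefficients of $\zeta$ are rational in $z$, so every series can be written
in either coordinate. Near any point other than $\beta_i$ and $-u_j$, the map
$(z,t)\mapsto\zeta\in\hat{\mathbb C}$ is holomorphic, so regularity there does
not depend on the coordinate. Below, $\iota$ acts on $\zeta$, and
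$dx=dx(z)=dx_t(\zeta)$.

The fibre $x_t^{-1}(x(z))$ consists of
$\zeta(z),\zeta(\hat z^1),\dots,\zeta(\hat z^d)$ and one \emph{hidden} point
$\zeta_*$ close to each $-u_j$. Fix $j$, write $a=a_{d+j}$ and $c=c_{d+j}$,
and let $\phi=x_t+\frac{c}{\zeta+a}$. With $\zeta_*=-a+c/\tau$ the equation
$x_t(\zeta_*)=x$ reads $\tau=\phi(-a+c/\tau)-x$. Hence $\zeta_*$ is
holomorphic in $(x,t)$ for $x\in\hat{\mathbb C}$ outside a small disc about
$x(-u_j)$. Modulo $t_j^2$ we have $c=-\lambda t_j/\phi'(a)$ and
\begin{equation}\label{hidden}
\tau=-\xi+\frac{\lambda t_j\gamma}{\xi}\,,\quad
y_t(\zeta_*)=-x(u_j)+\frac{\lambda t_j}{\xi}\,,\qquad
\xi:=x-\phi(-a)\,,\quad\gamma:=\frac{\phi'(-a)}{\phi'(a)}\,.
\end{equation}
At $t_j=0$ one has $\phi=x_t$ and $\xi=x+y_t(a)$.

\section{Solution for genus $g=0$}\label{sec:g0}

\subsection{The functions $Y^{(0)}$ and $H^{(0)}$}

Let $\prod'$ and $\sum'$ run over the $m$ points $\zeta'\neq\zeta$ of the
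fibre $x_t^{-1}(x_t(\zeta))$.

\begin{proposition}\label{prop:g0}
One has $Y^{(0)}(z)=y_t(\zeta)$ and
\begin{equation}\label{Hprod}
H^{(0)}(X;z)=\frac{1}{\Pi(X)}\sideset{}{'}\prod_{\zeta'}
\big(X+y_t(\zeta')\big)\,.
\end{equation}
\end{proposition}
\begin{proof}
Suppose $Y^{(0)}\neq y_t$, and let $t^I\eta(\zeta)$ be a non-zero term of
$Y^{(0)}-y_t$ with $I$ minimal. The series
$f(\zeta)=P^{(0)}(x_t(-\zeta),x_t(\zeta))$ is even by Lemma~\ref{lem:sym}.
Since $P^{(0)}(-Y^{(0)},x)=0$ by \eqref{HP}, the coefficient of $t^I$ in $f$
is $f_I=\eta h$. Differentiating $P^{(0)}_1(x(-\zeta),x(\zeta))=0$ and using
the symmetry of $P^{(0)}_1$ shows that $dx(\zeta)/h(\zeta)$ is odd under
$\iota^*$. So the form $\eta\,dx=f_I\,dx/h$ is odd.

This form is regular on $\cV$ by Lemma~\ref{lem:sym} and \eqref{ytpole}. It
is regular at the finite ordinary points, where $f$ is regular and $h\neq0$.
It is regular at $\infty$, where $f=\mathcal O(\zeta^{-1})$ and hence, being
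even, $f=\mathcal O(\zeta^{-2})$. Thus it is regular outside $\cB$, and by
oddness and \eqref{B} it is regular everywhere. So it vanishes, a
contradiction.

Now fix a generic value $X'=x(z)$. The polynomial $\Pi(X)P^{(0)}(X,X')$ is
monic of degree $m+1$ in $X$. By the first part it vanishes at
$X=-y_t(\zeta')$ for the $d+1$ points $\zeta'\in x_t^{-1}(X')$ which are not
hidden. For $v$ near $u_j$, in the coordinate $\zeta$, the symmetry of $P$
and \eqref{HP} give
\[
(x_t(v)-e_{d+j})\,P^{(0)}(x_t(v),X')
=\big[(x_t(v)-e_{d+j})(X'+y_t(v))\big]\,H^{(0)}(X';v)\,.
\]
Both factors on the right are regular at $u_j$, and the first vanishes at
$v=-\zeta_*$. So $X=x_t(-\zeta_*)=-y_t(\zeta_*)$ is a root as well. These
$m+1$ roots are distinct at $t=0$, so the polynomial is the product of the
corresponding linear factors. Divide by $X+y_t(\zeta)$ and use \eqref{HP}.
\end{proof}

\subsection{Loop insertion}

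Put
\begin{align*}
W_t(\zeta;\varsigma)&=\frac{1}{x_t'(\zeta)}
\Big(\frac1{\zeta-\varsigma}-\frac1{\zeta+\varsigma}\Big),\\
\Omega_t(\zeta,\varsigma)&=\frac{\partial W_t(\zeta;\varsigma)}
{\partial x_t(\varsigma)}
=\frac{1}{x_t'(\zeta)x_t'(\varsigma)}
\Big(\frac1{(\zeta-\varsigma)^2}+\frac1{(\zeta+\varsigma)^2}\Big).
\end{align*}

\begin{proposition}\label{prop:insert}
With $\varsigma=\zeta(s)$ one has
\begin{align}
D_sW^{(0)}(z)&=W_t(\zeta;\varsigma)\,,\label{DsW}\\
\frac{D_sH^{(0)}(X;z)}{H^{(0)}(X;z)}
&=\sideset{}{'}\sum_{\zeta'}
\frac{\lambda W_t(\zeta';\varsigma)}{X+y_t(\zeta')}
+\frac{\lambda}{(X-x(s))(x(z)+y_t(\varsigma))}\,.\label{DsH}
\end{align}
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:g0} with one more point $u_{n+1}=s$. Then $D_s$ is
the derivative in $t_{n+1}$ at $t_{n+1}=0$, taken at fixed $x$. If a dot
denotes this derivative at fixed $\zeta$, we get
\[
\lambda\,D_sW^{(0)}dx=\dot y_t\,dx_t-\dot x_t\,dy_t\,.
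\]
The form on the right is odd, and its poles are among $\pm a_k$,
$\pm\varsigma$ and $\infty$. By \eqref{ytpole} it is regular at
$a_1,\dots,a_m$ and has a simple pole of residue $\lambda$ at $\varsigma$. At
infinity $\dot x_t$ and $\dot y_t$ are $\mathcal O(\zeta^{-1})$ and differ by
$\mathcal O(\zeta^{-2})$, so it is regular there. It therefore equals
$\lambda(\frac{d\zeta}{\zeta-\varsigma}-\frac{d\zeta}{\zeta+\varsigma})$,
which is \eqref{DsW}.

The sum in \eqref{DsH} is the logarithmic derivative of the $m$ old factors
in \eqref{Hprod}. By \eqref{hidden}, the new hidden point and the new factor
of $\Pi$ together contribute the factor
$1+\lambda t_{n+1}/((X-x(s))(x(z)+y_t(\varsigma)))$.
\end{proof}

At $t=0$, formula \eqref{DsW} gives $\omega^{(0)}_2$. For
$I\neq\emptyset$ it reads
\begin{equation}\label{exact0}
W^{(0)}_{|I|+2}(z;I\cup\{s\})\,dx(z)
=d_z\Big([t^I]\log\frac{\zeta(z)-\zeta(s)}{\zeta(z)+\zeta(s)}\Big).
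\end{equation}
The coefficient on the right is a rational function of $z$. It is regular at
$z=s$, because $\log\frac{\zeta(z)-\zeta(s)}{z-s}$ is. So the form
\eqref{exact0} has no residues, and its poles are among $\beta_i$, $-u_j$ and
$-s$.

\subsection{The function $Q^{(0)}$ near the fixed point}

\begin{lemma}\label{lem:Q}
Near $X=X'=x(0)$ there are regular symmetric series $G$ and $\rho$, with $G$
invertible, such that
\[
P^{(0)}=G\cdot\big(X+X'-2x_t(0)+(X-X')^2\rho\big)\,,\qquad
Q^{(0)}=\lambda G\rho\,.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sym},
$L=\Pi(X)\Pi(X')\big(P^{(0)}-\lambda^{-1}(X-X')^2Q^{(0)}\big)$ is a symmetric
polynomial of degree $m+1$ in each variable. Its coefficient of
$X^{m+1}X'^{m+1}$ is $0$ and that of $X^{m+1}X'^m$ is $1$. Equations
\eqref{HP} and \eqref{MQ} give
\[
L(X,x(z))=\big[\Pi(x(z))(x(z)+Y^{(0)}(z))\big]\cdot
\Pi(X)\big(H^{(0)}-\lambda^{-1}(X-x(z))^2M^{(0)}\big)(X;z).
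\]
Both factors are regular for $z\in\cV$. At $t=0$ the first one has $m$ simple
zeros in $\cV$, namely $u_1,\dots,u_n$ and one point of each pair
$\pm\alpha_k$. They lift to zeros over $R$, whose $x$-values $A_1,\dots,A_m$
are distinct at $t=0$. So $A(X')=\prod_k(X'-A_k)$ divides $L$, and by symmetry
$A(X)A(X')$ does. The two known coefficients force
$L=A(X)A(X')(X+X'+\mathrm{const})$.

Put $G=A(X)A(X')/(\Pi(X)\Pi(X'))$ and $\rho=Q^{(0)}/(\lambda G)$. Since $0$ is
ordinary, $x(0)$ differs from all $e_k$ and $x(\alpha_k)$, so $G$ is regular
and invertible. Finally $P^{(0)}(x_t(0),x_t(0))=0$ by
Proposition~\ref{prop:g0}, which fixes the constant.
\end{proof}

\section{Solution for $g=1$}\label{sec:g1}

\subsection{The loop equation on the curve}

Put $\Sigma=x_t+y_t$ and
\begin{gather*}
\Phi(\zeta,q)=\frac{\omega^{(0)}_2(\zeta,q)}
{(x_t(q)-x_t(\zeta))(y_t(q)-y_t(\zeta))}\,,\\
\Psi_t(\zeta)=\Res_{q\to\zeta}\Phi(\zeta,q)\,,\qquad
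\kappa(\zeta)=\sideset{}{'}\sum_{\zeta'}\Res_{q\to\zeta'}\Phi(\zeta,q)
=\sideset{}{'}\sum_{\zeta'}
\frac{\Omega_t(\zeta',\zeta)\,dx}{y_t(\zeta')-y_t(\zeta)}\,.
\end{gather*}
Evaluate the order $\hbar$ of \eqref{HP} at $X=-y_t(\zeta)$. Then $H^{(1)}$
drops out, $X-x=-\Sigma$, and $H^{(0)}=\partial_XP^{(0)}$. From \eqref{MQ} and
\eqref{DsH} we get, at this value of $X$,
\[
\frac{M^{(0)}}{X-x}=-\frac{Q^{(0)}}{\Sigma^2}
-\frac{\lambda H^{(0)}}{\Sigma^3}\,,\qquad
\frac{\nabla_zH^{(0)}}{H^{(0)}}\,dx
=\lambda\kappa+\lambda\frac{dx_t+dy_t}{\Sigma^3}\,.
\]
Therefore
\begin{equation}\label{oncurve}
Y^{(1)}dx=\theta-\lambda^2\kappa-\lambda^2\frac{dy_t}{\Sigma^3}\,,\qquad
\theta:=\Big(P^{(1)}+\frac{\lambda Q^{(0)}}{\Sigma^2}\Big)
\frac{dx_t}{\partial_XP^{(0)}}\,,
\end{equation}
where $P$ and $Q$ are evaluated at $(x_t(-\zeta),x_t(\zeta))$.

\begin{lemma}\label{lem:g1}
The form $Y^{(1)}dx$ has the following properties.
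\begin{enumerate}
\item[(a)] It is regular outside $\cB\cup\{0\}$.
\item[(b)] It satisfies the reflection identity
\begin{equation}\label{reflection}
Y^{(1)}dx+\iota^*(Y^{(1)}dx)=\lambda^2\Psi_t\,.
\end{equation}
\item[(c)] The sum $Y^{(1)}+\frac{\lambda^2}{8}(x_t-x_t(0))^{-3}$ is regular
at $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Regularity on $\cV$ is part of Lemma~\ref{lem:sym}. Let $p$ be ordinary.
For $(\zeta,t)$ near $(p,0)$ the points $\zeta'$ stay near
$\{\hat p^1,\dots,\hat p^d,-u_1,\dots,-u_n\}$. The other poles of
$q\mapsto\Phi(\zeta,q)$ stay near
$\{-p\}\cup y^{-1}(y(p))\cup\{u_1,\dots,u_n\}$. These two sets are disjoint
because $p$ is ordinary. So $\kappa$ is an integral of $\Phi$ over a fixed
contour, and it is regular at $p$. If $p\neq0,\infty$, then $h$ and $x+y$ are
non-zero at $p$, so the other two terms of \eqref{oncurve} are regular. They
are also regular at $\infty$, where $P^{(1)}$ and $Q^{(0)}$ are
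$\mathcal O(\zeta^{-2})$.

(b) Differentiating $P^{(0)}(x_t(-\zeta),x_t(\zeta))=0$ shows that
$dx_t/\partial_XP^{(0)}$ is odd. Since $P^{(1)}$ and $Q^{(0)}$ are symmetric,
$\theta$ is odd. Next, $\Phi$ is invariant under
$(\zeta,q)\mapsto(-\zeta,-q)$, so $\iota^*\kappa$ is the sum of the residues
of $\Phi$ at the points $q\neq\zeta$ with $y_t(q)=y_t(\zeta)$. The only
remaining poles are $q=\pm\zeta$. At $q=-\zeta$ both factors in the
denominator equal $-\Sigma$, and the residue is $d\Sigma/\Sigma^3$. The
residue theorem gives
\[
\kappa+\iota^*\kappa=-\Psi_t-\frac{d\Sigma}{\Sigma^3}\,,\qquad
\text{whereas}\qquad
\frac{dy_t}{\Sigma^3}+\iota^*\frac{dy_t}{\Sigma^3}=\frac{d\Sigma}{\Sigma^3}\,.
\]
Inserting both into \eqref{oncurve} proves \eqref{reflection}.

(c) Near $0$ we use the odd function $\Sigma$ as coordinate. On the curve the
series $\rho$ of Lemma~\ref{lem:Q} is even, so
$\rho=\rho_0+\mathcal O(\Sigma^2)$. The equation $P^{(0)}=0$ gives
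\[
x_t-x_t(0)=\tfrac12(\Sigma-\rho\Sigma^2)\,,\qquad
y_t+x_t(0)=\tfrac12(\Sigma+\rho\Sigma^2)\,.
\]
Moreover $\partial_XP^{(0)}=G\cdot(1-2\rho_0\Sigma+\mathcal O(\Sigma^2))$, so
$G\,dx_t/\partial_XP^{(0)}=\frac12(1+\mathcal O(\Sigma^2))d\Sigma$. We saw in
(a) that $\kappa$ is regular at $0$. Up to regular terms, \eqref{oncurve}
becomes
\[
\frac{Y^{(1)}dx}{\lambda^2}
=\Big(\frac{\rho_0}{2\Sigma^2}-\frac{1+2\rho_0\Sigma}{2\Sigma^3}\Big)d\Sigma
=d\Big(\frac1{4\Sigma^2}+\frac{\rho_0}{2\Sigma}\Big)
=d\,\frac{1}{16(x_t-x_t(0))^2}\,.\qedhere
\]
\end{proof}

\subsection{The genus one form}

At a finite point $\zeta\neq0$ where neither $x_t$ nor $y_t$ is ramified,
$(q-\zeta)^4\Phi$ is holomorphic near the diagonal, even at the simple poles
of $x_t$ and $y_t$. So the finite poles of $\Psi_t$ are at $0$ and at the
zeros of $dx_t$ and $dy_t$. For small $t$ the zeros of $dx_t$ are close to
$\beta_i$ or $-u_j$, and those of $dy_t$ are close to $-\beta_i$ or $u_j$.
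Define
\begin{equation}\label{omegat}
\omega_t(\zeta)=\sum_{b:\,dx_t(b)=0}\ \Res_{q\to b}
\frac{d\zeta}{\zeta-q}\Psi_t(q)
+\Big(-\frac{1}{8x_t'(0)^2\zeta^3}
+\frac{x_t''(0)}{16x_t'(0)^3\zeta^2}\Big)d\zeta\,.
\end{equation}
The sum is an integral over fixed small circles about the $\beta_i$ and
$-u_j$. Hence $\omega_t$ is holomorphic in $t$ outside these circles.

\begin{proposition}\label{prop:g1}
One has
\begin{equation}\label{Y1}
Y^{(1)}(z)\,dx(z)=\lambda^2\,\omega_t(\zeta)\,.
\end{equation}
In particular, the poles of $W^{(1)}_{n+1}(z;I)dx(z)$ are among $\beta_i$,
$-u_j$ and $0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:g1}(a) and \eqref{B}, the form $\iota^*(Y^{(1)}dx)$ is
regular on $\cB$. So by \eqref{reflection}, $Y^{(1)}dx$ and $\lambda^2\Psi_t$
have the same principal parts on $\cB$. These sit at $\beta_i$ and $-u_j$, and
their sum is $\lambda^2$ times the first term of \eqref{omegat}. The only
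other pole is $0$, and its principal part is given by Lemma~\ref{lem:g1}(c).
\end{proof}

For $n=0$ this recovers the form $\omega^{(1)}_1$ found in \cite{BHW22}.

\section{The recursion formula}\label{sec:rec}

\subsection{Local loop equations}

Let $W^{\reg}(\zeta)$ and $\Omega^{\reg}(\zeta)$ be the limits for
$\varsigma\to\zeta$ of
\[
W_t(\zeta;\varsigma)-\frac{1}{x_t(\zeta)-x_t(\varsigma)}
\qquad\text{and}\qquad
\Omega_t(\zeta,\varsigma)-\frac{1}{(x_t(\zeta)-x_t(\varsigma))^2}\,.
\]
By \eqref{DsW} they generate the diagonal values which occur in
Theorem~\ref{thm:main}. By Propositions~\ref{prop:g0} and \ref{prop:g1}, $Y$
is the Taylor expansion of $Y_t:=y_t+\hbar\lambda^2\omega_t/dx_t$.

Let $p$ be one of the points $\beta_i$, $-u_j$. Choose a small disc $D$ about
$p$, on which $y$ is injective, and a much smaller disc $\Delta$ about $x(p)$.
Let $t$ be small with $t_1\cdots t_n\neq0$. By the argument principle each
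value in $\Delta$ has exactly two preimages $\zeta,\sigma\zeta$ in $D$ under
$x_t$. Over $\partial\Delta$ they are $\zeta(z),\zeta(\sigma_i(z))$ if
$p=\beta_i$, and $\zeta(z),\zeta_*$ if $p=-u_j$. All zeros of $dx_t$ in $D$
lie over $\Delta$. We write $\tr f=f(\zeta)+f(\sigma\zeta)$. If $f$ or
$f\,dx_t$ is holomorphic on $D\cap x_t^{-1}(\Delta)$, then $\tr f$ is
holomorphic on $\Delta$.

\begin{lemma}\label{lem:trace}
The functions $\tr Y_t$ and $\tr\big(Y_t^2+\hbar\lambda^2\Omega^{\reg}\big)$
are holomorphic on $\Delta$. The form $\omega_t$ has no residues.
\end{lemma}
\begin{proof}
In genus zero the claim holds because $y_t$ is holomorphic on $D$. Now
integrate $\Phi(\zeta,q)$ and $\omega^{(0)}_2(\zeta,q)/(x_t(q)-x_t(\zeta))$
over $q\in\partial D$. Both integrals are holomorphic in
$\zeta\in D\cap x_t^{-1}(\Delta)$, and in both the enclosed poles are
$q=\zeta$ and $q=\sigma\zeta$. Also $\omega_t-\Psi_t$ is holomorphic on $D$.
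So up to holomorphic forms
\[
\omega_t=\frac{\Omega_t(\zeta,\sigma\zeta)\,dx_t}
{y_t(\zeta)-y_t(\sigma\zeta)}\,,\qquad
\Omega^{\reg}(\zeta)\,dx_t=-\Omega_t(\zeta,\sigma\zeta)\,dx_t\,.
\]
The first expression is odd under $\sigma$. It therefore has zero trace and no
residue at the ramification points, and $\omega_t$ has no residue at $0$ by
\eqref{omegat}. Finally, up to holomorphic functions,
$\tr(2y_t\,\omega_t/dx_t)=2\Omega_t(\zeta,\sigma\zeta)=-\tr\Omega^{\reg}$.
\end{proof}

\begin{proposition}\label{prop:loop}
The following series are regular at the indicated points:
\begin{align}
z=\beta_i:&\quad \sum_{z'\in\{z,\sigma_i(z)\}}Y(z')\quad\text{and}\quad
\sum_{z'\in\{z,\sigma_i(z)\}}
\big(Y^2+\hbar\lambda^2\Omega^{\reg}\big)(z')\,,\label{Lbeta}\\
z=-u_j:&\quad (Y+x(u_j))^2+\hbar\lambda^2\Big(\Omega^{\reg}
+\frac\lambda6\,\partial^2_{x(z)}\partial_{x(u_j)}W^{(0)}\Big),\label{Lu}\\
z=0:&\quad (Y+x)^2+\hbar\lambda^2\Big(\Omega^{\reg}
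+\frac12\,\partial_{x(z)}W^{\reg}\Big).\label{L0}
\end{align}
\end{proposition}
\begin{proof}
\emph{The point $\beta_i$.} Expand Lemma~\ref{lem:trace} in $t$.

\emph{The point $-u_j$.} By Lemma~\ref{lem:trace}, the function
$\tr\big((Y_t+x(u_j))^2+\hbar\lambda^2\Omega^{\reg}\big)$ is holomorphic on
$\Delta$. We compute the contribution of $\zeta_*$ modulo $t_j^2$.

We claim that $Y_t(\zeta_*)+x(u_j)$ is divisible by $t_j$, so that its square
drops out. In genus zero this is \eqref{hidden}. In genus one put
$f=\omega_t/dx_t$. As a function of $x$, $f(\zeta_*)$ is holomorphic outside
$\Delta$ and vanishes at $\infty$, while $f(\zeta(z))+f(\zeta_*)$ extends
holomorphically into $\Delta$. So $f(\zeta_*)$ is, up to sign, the Cauchy
integral of $f(\zeta(z))$ over $\partial\Delta$. This integral is holomorphic
in $t$. It vanishes at $t_j=0$, where $\omega_t$ has no pole in $D$ and $x_t$
is a coordinate on $D$. The claim follows.

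For two points $\zeta_{*1},\zeta_{*2}$ of the hidden sheet over $x_1,x_2$ we
have
\[
\Omega_t(\zeta_{*1},\zeta_{*2})
=\partial_{x_1}\partial_{x_2}
\log\frac{\zeta_{*1}-\zeta_{*2}}{\zeta_{*1}+\zeta_{*2}}
=\partial_{x_1}\partial_{x_2}\log(\tau_1-\tau_2)+\mathcal O(t_j^2)\,.
\]
By \eqref{hidden},
$\tau_1-\tau_2=(x_2-x_1)\big(1+\frac{\lambda t_j\gamma}{\xi_1\xi_2}\big)$,
hence $\Omega^{\reg}(\zeta_*)=\lambda t_j\gamma/\xi^4$. On the other hand
\eqref{DsW} gives
\[
\partial_{x(u_j)}W^{(0)}(z)=t_j\,\Omega_t(\zeta,a_{d+j})\big|_{t_j=0}
=\frac{t_j\gamma}{\xi^2}+\text{regular}\,.
\]
So $\Omega^{\reg}(\zeta_*)$ and
$\frac\lambda6\partial^2_{x(z)}\partial_{x(u_j)}W^{(0)}$ differ by a regular
series, which proves \eqref{Lu}.

\emph{The point $0$.} The genus zero part is regular. Put
$\xi_0=x_t-x_t(0)$ and $b=x_t''(0)/(2x_t'(0)^2)$. Then
\[
\zeta x_t'(\zeta)=\xi_0\big(1+b\xi_0+\mathcal O(\xi_0^2)\big)\,,\qquad
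\Sigma=2\xi_0\big(1-b\xi_0+\mathcal O(\xi_0^2)\big)\,.
\]
Up to regular terms, $W^{\reg}=-1/(2\zeta x_t')$ and
$\Omega^{\reg}=1/(2\zeta x_t')^2$. With Lemma~\ref{lem:g1}(c) we get, again up
to regular terms,
\[
\Omega^{\reg}+\frac12\partial_{x}W^{\reg}=\frac{1-b\xi_0}{2\xi_0^2}
=-\frac{2\Sigma\,Y^{(1)}}{\lambda^2}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The formula for $\omega^{(0)}_2$ follows from \eqref{DsW}. Let
$I=\{u_1,\dots,u_n\}$, $g\leq1$ and $2g+n\geq2$, and abbreviate
$W(q)=W^{(g)}_{n+1}(q;I)$. By \eqref{exact0}, Proposition~\ref{prop:g1} and
Lemma~\ref{lem:trace}, the form $W\,dx$ has no residues and its poles are
among $\beta_i$, $-u_j$, $0$. Hence
\begin{align}
W(z)dx(z)&=\sum_i\Res_{q\to\beta_i}\frac{dz}{z-q}W(q)dx(q)
\label{cauchy}\\
&+\sum_{p\in\{0,-u_1,\dots,-u_n\}}\Res_{q\to p}
\Big(\frac{dz}{z-q}-\frac{dz}{z-p}\Big)W(q)dx(q)\,.\nonumber
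\end{align}
Put
\[
S=\sum_{\substack{I_1\uplus I_2=I,\ g_1+g_2=g\\(g_i,I_i)\neq(0,\emptyset)}}
W^{(g_1)}_{|I_1|+1}(\,\cdot\,;I_1)\,W^{(g_2)}_{|I_2|+1}(\,\cdot\,;I_2)
+\delta_{g,1}[t^I]\Omega^{\reg}\,.
\]
We take the coefficient of $\hbar^gt^I$ in Proposition~\ref{prop:loop}.

\begin{enumerate}
\item \emph{Poles at $\beta_i$.} By \eqref{Lbeta}, the function
\[
2\big(y(q)-y(\sigma_i(q))\big)W(q)+\lambda\big(S(q)+S(\sigma_i(q))\big)
\]
is regular at $\beta_i$, and so is $dx(q)/(y(q)-y(\sigma_i(q)))$. Solve for
$W$, insert into \eqref{cauchy}, and substitute $q\mapsto\sigma_i(q)$ in the
term with $S(\sigma_i(q))$. The contribution of $\beta_i$ is
$\lambda\Res_{q\to\beta_i}K_i(z;q)S(q)(dx(q))^2$.

\item \emph{Poles at $-u_j$.} By \eqref{Lu}, the function
$2(y+x(u_j))W+\lambda S_j$ is regular at $-u_j$, where
\[
S_j(q)=S(q)+\delta_{g,1}\frac\lambda6\,
\partial^2_{x(q)}\partial_{x(u_j)}W^{(0)}_{n+1}(q;I)\,.
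\]
The simple zero of $y+x(u_j)$ is cancelled by the zero of the bracket in
\eqref{cauchy}. The contribution of $-u_j$ is therefore
$\lambda\Res_{q\to-u_j}K_{u_j}(z;q)S_j(q)(dx(q))^2$.

\item \emph{Pole at $0$.} In the same way \eqref{L0} gives the contribution
$\lambda\Res_{q\to0}K_0(z;q)S_0(q)(dx(q))^2$, where
$S_0=S+\frac12\delta_{g,1}\partial_{x(q)}[t^I]W^{\reg}$.
\end{enumerate}

Finally multiply \eqref{cauchy} by $\lambda^{1-2g-n}$ and apply
$d_{u_1}\cdots d_{u_n}$. These differentials commute with the residues and the
kernels, except that $d_{u_j}$ stays in front of the residue at $-u_j$. By
\eqref{omega} the result is \eqref{main}. \qed

\section{Outlook}

Like \cite{HW25a}, this paper makes no claim for $g\geq2$, and it does not
address the symmetry of the $\omega^{(1)}_n$. The deformation \eqref{xt} does
not depend on the genus. To go further by the same method one needs the
analogues of the three statements in Lemma~\ref{lem:g1}: the absence of
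further poles, a reflection identity, and the principal part at $0$. The
construction of \cite{HLW26} predicts the last two, and deriving them from the
Dyson-Schwinger equations could be a way to prove the conjecture made there.

\begin{thebibliography}{ABDKS22}

\bibitem[ABDKS22]{ABDKS22}
A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin.
A universal formula for the $x-y$ swap in topological recursion.
arXiv:2212.00320.

\bibitem[BBCKS23]{BBCKS23}
G.~Borot, V.~Bouchard, N.~K.~Chidambaram, R.~Kramer and S.~Shadrin.
Taking limits in topological recursion. arXiv:2309.01654.

\bibitem[BE13]{BE13}
V.~Bouchard and B.~Eynard. Think globally, compute locally.
\emph{JHEP} 02:143, 2013. arXiv:1211.2302.

\bibitem[BH21]{BH21}
J.~Branahl and A.~Hock. Genus one free energy contribution to the quartic
Kontsevich model. arXiv:2111.05411.

\bibitem[BHW22]{BHW22}
J.~Branahl, A.~Hock and R.~Wulkenhaar. Blobbed topological recursion of the
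quartic Kontsevich model I: Loop equations and conjectures.
\emph{Commun. Math. Phys.} 393:1529--1582, 2022. arXiv:2008.12201.

\bibitem[BS17]{BS17}
G.~Borot and S.~Shadrin. Blobbed topological recursion: properties and
applications. \emph{Math. Proc. Cambridge Phil. Soc.} 162:39--87, 2017.
arXiv:1502.00981.

\bibitem[CEO06]{CEO06}
L.~Chekhov, B.~Eynard and N.~Orantin. Free energy topological expansion for
the 2-matrix model. \emph{JHEP} 12:053, 2006. arXiv:math-ph/0603003.

\bibitem[EO07]{EO07}
B.~Eynard and N.~Orantin. Invariants of algebraic curves and topological
expansion. \emph{Commun. Num. Theor. Phys.} 1:347--452, 2007.
arXiv:math-ph/0702045.

\bibitem[Eyn03]{Eyn03}
B.~Eynard. Large $N$ expansion of the 2-matrix model. \emph{JHEP} 01:051,
2003. arXiv:hep-th/0210047.

\bibitem[GHW19]{GHW19}
H.~Grosse, A.~Hock and R.~Wulkenhaar. Solution of all quartic matrix models.
arXiv:1906.04600.

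\bibitem[HLW26]{HLW26}
A.~Hock, J.~Lindner and R.~Wulkenhaar. Universal $x$-$y$ duality in
equivariant topological recursion and quartic Kontsevich model.
arXiv:2611.08018.

\bibitem[HSW25]{HSW25}
A.~Hock, S.~Shadrin and R.~Wulkenhaar. Symmetry of meromorphic differentials
produced by involution identity, and relation to integer partitions.
arXiv:2501.00082.

\bibitem[HW25a]{HW25a}
A.~Hock and R.~Wulkenhaar. Blobbed topological recursion from extended loop
equations. \emph{J. Geom. Phys.} 212:105457, 2025. arXiv:2301.04068.

\bibitem[HW25b]{HW25b}
A.~Hock and R.~Wulkenhaar. Blobbed topological recursion of the quartic
Kontsevich model II: Genus $=0$. With an appendix by M.~Do\l\k{e}ga.
\emph{Ann. Inst. H. Poincar\'e D} 12:545--619, 2025. arXiv:2103.13271.

\bibitem[Kon92]{Kon92}
M.~Kontsevich. Intersection theory on the moduli space of curves and the
matrix Airy function. \emph{Commun. Math. Phys.} 147:1--23, 1992.

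\bibitem[SW23]{SW23}
J.~Sch\"urmann and R.~Wulkenhaar. An algebraic approach to a quartic analogue
of the Kontsevich model. \emph{Math. Proc. Cambridge Phil. Soc.}
174:471--495, 2023. arXiv:1912.03979.

\end{thebibliography}

\end{document}
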